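\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sign}{\mathrm{sign}}

\begin{document}

\title[Integrable and minimal Skorokhod embeddings]{Integrable and minimal solutions of the Skorokhod Embedding Problem: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a regular one-dimensional diffusion and let $\mu$ be a target law. Hobson identified a quantity $E$ which is finite exactly when $\mu$ can be embedded in $X$ by a stopping time of finite mean. He showed that in this case the minimal embeddings are those with mean $E$.

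We give a short proof of this theorem. Below a given stopping time we take a maximal one whose expected local times stay under an explicit function of the target law, and a convexity argument shows that it is an embedding. The same step proves existence and characterises minimality, whether or not the target is centred or compactly supported.

The proof uses Tanaka's formula and the occupation formula for the speed measure. No earlier result on embeddings is needed, even for Brownian motion.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Consider a regular, time-homogeneous diffusion $X$ with state space an interval $I^X$, started at an interior point $x$ and absorbed at any endpoint which it reaches. Given a probability measure $\mu$ on $\overline{I^X}$, the Skorokhod embedding problem (SEP, \cite{Skorokhod}) asks for a stopping time $\tau$ such that $X_\tau$ has law $\mu$. Such a $\tau$ is an \emph{embedding} of $\mu$. It is \emph{minimal} if every embedding $\sigma$ of $\mu$ with $\sigma\leq\tau$ equals $\tau$ almost surely.

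The laws which can be embedded are known from Rost~\cite{Rost} for Markov processes, and from Pedersen and Peskir~\cite{PP} and Cox and Hobson~\cite{CH04} for diffusions. For Brownian motion, the link between minimality and integrability goes back to Monroe.

\begin{theorem}[Monroe~\cite{Monroe}]
\label{thm:brownian}
For Brownian motion started at zero, the laws with an integrable embedding are the centred laws of finite variance. An embedding of such a law is minimal exactly when it is integrable.
\end{theorem}

Hobson extended this to diffusions, using a quantity $E_X(x;\mu)\in[0,\infty]$ built from the scale function and the speed measure. We recall its formula in (\ref{eqn:EX}). The purpose of this article is to give a simple proof of his theorem.

\begin{theorem}[Hobson~{\cite[Theorem 2]{Hobson}}]
\label{thm:general}
The law $\mu$ has an integrable embedding in $X$ if and only if $E_X(x;\mu)<\infty$. When this holds, the minimal embeddings of $\mu$ are exactly the embeddings $\tau$ with $\E[\tau]=E_X(x;\mu)$.
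\end{theorem}

The hard part is to show that an embedding whose mean exceeds $E_X(x;\mu)$ can be shortened without changing the stopped law. Hobson, adapting Monroe, cuts it off at a barrier in the sense of Root~\cite{Root}. He finds the barrier first for laws of finite support, and passes to compactly supported centred laws by compactness of the space of barriers. Two further approximations treat general centred laws and non-centred laws. The existence of some embedding is taken from \cite{PP,CH04}.

There is another route through the literature. Ankirchner, Hobson and Strack~\cite{AHS} prove the integrability criterion for solutions of stochastic differential equations. Cox and Klimmek~\cite[Section 2.2]{CK} show that a Brownian embedding of an integrable law is minimal exactly when it minimises expected local time, and this can be carried over to diffusions by a time change. Both arguments call on the characterisation of minimality by Cox and Hobson~\cite{CH06}, which is deduced from Monroe's characterisation in the centred case. So this route leaves the difficulty in the cited results.

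Our argument is direct. In natural scale, the expected local time at level $a$ of any embedding is at least an explicit number $G(a)$, and $E_X(x;\mu)$ is the integral of $G$ against the speed measure. We treat $G$ as a budget. Given an embedding $\tau$, take a maximal stopping time $\sigma\leq\tau$ which respects the budget at every level. If $\sigma$ stops the process at a level where some budget is left, the only possible reason is that $\sigma=\tau$. At such levels, therefore, $\sigma$ deposits no more mass than the target does. This makes the unused budget a convex function, which forces $\sigma$ to be an embedding. The same argument with $\tau\equiv\infty$ produces an embedding from scratch.

Several ingredients are classical. The function $G$ appears as the least expected local time in Bertoin and Le Jan~\cite{BLJ} and in \cite{CK}, and the proof of our Lemma~\ref{lem:local} is close to a calculation in \cite{CK}. Prolonging a stopping time by exits from intervals, subject to a bound on its potential, is the idea of Chacon and Walsh~\cite{CW}. As we recall it, the use of a maximal stopping time together with a domination principle to construct embeddings belongs to the potential-theoretic work of Baxter and Chacon~\cite{BC} and Falkner~\cite{Falkner}; see also Chacon and Ghoussoub~\cite{CG} for a potential-theoretic approach to Monroe's results. Our contribution is to run such an argument underneath an arbitrary stopping time $\tau$, so that it yields all of Theorem~\ref{thm:general} at once. It does not give the barrier form of the shortened embedding found in \cite{Hobson}, which is not part of that theorem.

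The following example, a variant of one in \cite{Hobson}, shows the kind of waste which has to be removed.

\begin{example}
\label{ex:trip}
Let $dY_t=(1+Y_t^2)\,dW_t$ with $Y_0=0$, where $W$ is Brownian motion, and let $\tau$ be the first return to $0$ after hitting $1$. Then $\tau$ embeds $\delta_0$, for which the budget is $G\equiv 0$. As we check in Section~\ref{sec:extensions}, $\tau$ overspends by $2$ at every level, and $\E[\tau]=\pi$. So $\tau$ is integrable but not minimal.
\end{example}

\section{Preliminaries: natural scale and local time}
\label{sec:prelim}

We work in a filtration satisfying the usual conditions, with respect to which $X$ is a diffusion. This may be the augmented natural filtration or a larger one, and all our constructions take place within it. Stopping times may be infinite. For an embedding $\tau$ we read $X_\tau$ as $\lim_{t\to\infty}X_t$ on $\{\tau=\infty\}$.

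Let $s$ be an increasing scale function of $X$, extended by continuity to the endpoints. Put $Y=s(X)$, $y=s(x)$ and $\nu=\mu\circ s^{-1}$. The state space $I$ of $Y$ has endpoints $-\infty\leq\ell<y<r\leq\infty$, and $\nu$ is a law on $[\ell,r]$. We write $\nu\in L^1$ if $\nu$ is carried by $\R$ and has a finite first moment, and then $\overline{\nu}$ is its mean. Let $H$ be the time at which $Y$ first hits $\ell$ or $r$.

We use two standard facts; see \cite[Section VI.1]{RY} and \cite[Sections V.46--V.49]{RW}.

\begin{enumerate}
\item[(A)] $Y$ is a continuous real-valued local martingale. It has jointly measurable local times $(L^a_t)_{a\in\R,\,t\geq0}$. Each $L^a$ is continuous, non-decreasing, null at zero, and grows only when $Y=a$. Tanaka's formula holds:
\[ |Y_t-a|=|y-a|+\int_0^t\sign(Y_u-a)\,dY_u+L^a_t . \]
\item[(B)] The speed measure $m$ of $Y$ is a non-zero, locally finite measure on $(\ell,r)$, and $t\wedge H=\int L^a_t\,m(da)$ for all $t\geq0$.
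\end{enumerate}
With this normalisation, $m$ is Lebesgue measure when $Y$ is Brownian motion.

For any stopping time $\sigma$, (B) and Tonelli's theorem give
\begin{equation}
\label{eqn:occ}
\E[\sigma\wedge H]=\int\E[L^a_\sigma]\,m(da).
\end{equation}
Let $T_n=n\wedge\inf\{t:|Y_t-y|\geq n\}$, so that $T_n\uparrow\infty$. When stopped at $T_n$, both $Y$ and the stochastic integral in (A) are $L^2$-bounded martingales. Hence
\begin{equation}
\label{eqn:tanaka}
\E[Y_{\sigma\wedge T_n}]=y,\qquad
\E[L^a_{\sigma\wedge T_n}]=\E|Y_{\sigma\wedge T_n}-a|-|y-a| .
\end{equation}

\section{Every embedding can be shortened to one of least mean}
\label{sec:main}

For real $z\in[\ell,r]$ set
\[ q(z)=2\int_{[y,r)}(z-a)^+\,m(da)+2\int_{(\ell,y)}(a-z)^+\,m(da), \]
and set $q=\infty$ outside $[\ell,r]$. Throughout, $0\cdot\infty=0$.

\begin{definition}[\cite{Hobson}]
\label{def:E}
For $\nu\in L^1$ let
\[ E_Y(y;\nu)=\int q(z)\,\nu(dz)+|y-\overline{\nu}|\lim_{n\to\infty}\frac{q(y+n\,\sign(y-\overline{\nu}))}{n}, \]
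where the second term is zero if $\overline{\nu}=y$. For all other $\nu$ let $E_Y(y;\nu)=\infty$.
\end{definition}

\begin{remark}
\label{rem:conventions}
We have made two conventions explicit. The value $q=\infty$ outside $[\ell,r]$, as in \cite{AHS}, affects only laws which have no embedding at all. Also, an atom of $m$ at $y$ is counted once in $q$, as it must be for $q(Y_{t\wedge H})-t\wedge H$ to be a local martingale. By (\ref{eqn:EG}) below, it does not matter to which side of $y$ the atom is assigned.
\end{remark}

In natural scale the result to be proved reads as follows.

\begin{theorem}[{\cite[Theorem 4]{Hobson}}]
\label{thm:martingale}
The law $\nu$ has an integrable embedding in $Y$ if and only if $E_Y(y;\nu)<\infty$. When this holds, the minimal embeddings of $\nu$ are exactly the embeddings $\tau$ with $\E[\tau]=E_Y(y;\nu)$.
\end{theorem}

\subsection{The budget and the lower bound}
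For $\nu\in L^1$ and $a\in\R$ define
\begin{equation}
\label{eqn:G}
G_\nu(a)=\int|z-a|\,\nu(dz)-|y-a|+|y-\overline{\nu}|.
\end{equation}
Since $|u|=2u^+-u$, we can also write
\begin{equation}
\label{eqn:Gtails}
G_\nu(a)=
\begin{cases}
2\int(z-a)^+\,\nu(dz)+2(y-\overline{\nu})^+, & a\geq y,\\[2pt]
2\int(a-z)^+\,\nu(dz)+2(\overline{\nu}-y)^+, & a\leq y.
\end{cases}
\end{equation}
In particular $G_\nu\geq0$.

Call $\nu$ \emph{admissible} if $\nu\in L^1$, with $\overline{\nu}\geq y$ if $r<\infty$ and $\overline{\nu}\leq y$ if $\ell>-\infty$. By Definition~\ref{def:E}, $E_Y(y;\nu)=\infty$ unless $\nu$ is admissible. For admissible $\nu$, (\ref{eqn:Gtails}) shows that $G_\nu$ vanishes outside $(\ell,r)$, and
\begin{equation}
\label{eqn:EG}
\begin{split}
E_Y(y;\nu)&=\int q\,d\nu+2(y-\overline{\nu})^+m([y,r))+2(\overline{\nu}-y)^+m((\ell,y))\\
&=\int G_\nu(a)\,m(da).
\end{split}
\end{equation}
Here the first equality is monotone convergence in the limit in Definition~\ref{def:E}, and the second is (\ref{eqn:Gtails}) with Tonelli's theorem.

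\begin{lemma}
\label{lem:local}
Let $\sigma$ be an almost surely finite stopping time and let $\eta$ be the law of $Y_\sigma$. If $\eta\notin L^1$ then $\E[L^a_\sigma]=\infty$ for all $a$. If $\eta\in L^1$ then there is a constant $c_\sigma\in[0,\infty]$ such that
\[ \E[L^a_\sigma]=G_\eta(a)+c_\sigma\qquad\text{for all }a\in\R. \]
\end{lemma}

\begin{proof}
Compare (\ref{eqn:tanaka}) at the levels $a$ and $y$, and let $n\to\infty$. The function $z\mapsto|z-a|-|z-y|$ is bounded, so monotone and bounded convergence give
\begin{equation}
\label{eqn:diff}
\E[L^a_\sigma]=\E[L^y_\sigma]+\int\big(|z-a|-|z-y|\big)\,\eta(dz)-|y-a| .
\end{equation}
By (\ref{eqn:tanaka}) again, $\E[L^y_{\sigma\wedge T_n}]=2\E[(Y_{\sigma\wedge T_n}-y)^+]=2\E[(y-Y_{\sigma\wedge T_n})^+]$. Fatou's lemma yields
\[ \E[L^y_\sigma]\geq2\max\left\{\int(z-y)^+\eta(dz),\ \int(y-z)^+\eta(dz)\right\}. \]
If $\eta\notin L^1$ the right-hand side is infinite, and hence so is (\ref{eqn:diff}). Otherwise it equals $G_\eta(y)$, and (\ref{eqn:diff}) is the claim with $c_\sigma=\E[L^y_\sigma]-G_\eta(y)$.
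\end{proof}

\begin{corollary}
\label{cor:lower}
Every embedding $\tau$ of $\nu$ satisfies $\E[\tau]\geq E_Y(y;\nu)$.
\end{corollary}

\begin{proof}
We may suppose that $\E[\tau]<\infty$. Then $\nu\in L^1$, by Lemma~\ref{lem:local} and (\ref{eqn:occ}). If $r<\infty$ then $r-Y$ is a non-negative local martingale, so $\overline{\nu}\geq y$ by Fatou's lemma. Likewise $\overline{\nu}\leq y$ if $\ell>-\infty$. Thus $\nu$ is admissible, and (\ref{eqn:occ}), Lemma~\ref{lem:local} and (\ref{eqn:EG}) give $\E[\tau]\geq\int G_\nu\,dm=E_Y(y;\nu)$.
\end{proof}

\subsection{A maximal stopping time within the budget}
The hypothesis on $\tau$ in the next result holds for every embedding of $\nu$, and also for $\tau\equiv\infty$.

\begin{proposition}
\label{prop:shorten}
Suppose $E_Y(y;\nu)<\infty$. Let $\tau$ be a stopping time such that $\Prob(\tau<\infty,\,Y_\tau\in A)\leq\nu(A)$ for all Borel sets $A$. Then $\nu$ has an embedding $\sigma\leq\tau$ with $\E[\sigma]\leq E_Y(y;\nu)$.
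\end{proposition}

\begin{proof}
Note that $\nu$ is admissible. Let $\sS$ be the set of stopping times $\rho\leq\tau\wedge H$ such that
\[ \E[L^a_\rho]\leq G_\nu(a)\qquad\text{for all }a\in\R. \]
Then $0\in\sS$, and $\sS$ is closed under increasing limits by monotone convergence. By (\ref{eqn:occ}) and (\ref{eqn:EG}), every $\rho\in\sS$ has $\E[\rho]\leq E_Y(y;\nu)$.

\smallskip
\noindent\emph{Step 1: $\sS$ has a maximal element.}
Starting from $\sigma_0=0$, choose $\sigma_{k+1}\in\sS$ with $\sigma_{k+1}\geq\sigma_k$ and
\[ \E[\sigma_{k+1}]\geq\sup\{\E[\rho]:\rho\in\sS,\ \rho\geq\sigma_k\}-2^{-k}. \]
Let $\sigma=\lim_k\sigma_k\in\sS$. If $\rho\in\sS$ and $\rho\geq\sigma$, then $\E[\rho]\leq\E[\sigma]+2^{-k}$ for all $k$, so $\rho=\sigma$ almost surely.

Since $\sigma$ is integrable it is finite. Let $\eta$ be the law of $Y_\sigma$; we have to show that $\eta=\nu$. Consider the unused budget
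\[ g(a)=G_\nu(a)-\E[L^a_\sigma], \]
which is non-negative and vanishes outside $(\ell,r)$. By Lemma~\ref{lem:local}, $\eta\in L^1$ and $g(a)$ differs from $\int|z-a|\,(\nu-\eta)(dz)$ by a finite constant. Hence $g$ is continuous and, in the sense of distributions on $\R$,
\begin{equation}
\label{eqn:second}
g''=2(\nu-\eta).
\end{equation}

\smallskip
\noindent\emph{Step 2: $g$ is convex near each point at which it is positive.}
Around such a point choose an open interval $J$, of length $\delta>0$, so short that $g\geq\delta$ on $\overline{J}$. Then $\overline{J}\subset(\ell,r)$. Define
\[ \rho=\tau\wedge\inf\{t\geq\sigma:Y_t\notin J\}, \]
so that $\sigma\leq\rho\leq\tau\wedge H$. On the event $\{\rho>\sigma\}$, the process stays in $\overline{J}$ between the times $\sigma$ and $\rho$. Therefore $L^a_\rho=L^a_\sigma$ for $a\notin\overline{J}$. For $a\in\overline{J}$, (\ref{eqn:tanaka}) gives
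\[ \E[L^a_\rho]-\E[L^a_\sigma]
=\lim_n\E\big[\,|Y_{\rho\wedge T_n}-a|-|Y_{\sigma\wedge T_n}-a|\,\big]\leq\delta\leq g(a). \]
So $\rho\in\sS$, and $\rho=\sigma$ almost surely by maximality.

On $\{Y_\sigma\in J\}$, path continuity means that the exit from $J$ comes strictly after $\sigma$. Hence $\tau=\sigma<\infty$ almost surely on this event. For Borel $A\subseteq J$ it follows that
\[ \eta(A)=\Prob(Y_\sigma\in A)\leq\Prob(\tau<\infty,\,Y_\tau\in A)\leq\nu(A). \]
By (\ref{eqn:second}), $g$ is convex on $J$.

\smallskip
\noindent\emph{Step 3: $g$ is convex on $\R$.}
If not, then on some compact interval $g$ rises above its chord $h$. Let $a$ be the leftmost point of that interval at which $g-h$ is largest. It is an interior point, and
\[ 2g(a)>g(a-\epsilon)+g(a+\epsilon)\qquad\text{for all small }\epsilon>0. \]
As $g\geq0$, this forces $g(a)>0$, and then the inequality contradicts Step 2.

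By (\ref{eqn:second}) we now have $\nu\geq\eta$. Both are probability measures, so $\nu=\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:martingale}]
If an integrable embedding exists, then $E_Y(y;\nu)<\infty$ by Corollary~\ref{cor:lower}. Suppose from now on that $E_Y(y;\nu)<\infty$. Proposition~\ref{prop:shorten} with $\tau\equiv\infty$ provides an integrable embedding.

Let $\tau$ be a minimal embedding. The embedding $\sigma\leq\tau$ given by Proposition~\ref{prop:shorten} must equal $\tau$. Hence $\E[\tau]\leq E_Y(y;\nu)$, with equality by Corollary~\ref{cor:lower}.

Conversely, let $\tau$ be an embedding with $\E[\tau]=E_Y(y;\nu)$. By Corollary~\ref{cor:lower}, any embedding $\sigma\leq\tau$ has $\E[\sigma]\geq\E[\tau]$. These means are finite, so $\sigma=\tau$ almost surely.
\end{proof}

\section{When integrability implies minimality}
\label{sec:extensions}

The Brownian theorem was not used above, and it now follows as a special case.

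\begin{corollary}
\label{cor:intmin}
Suppose that $I$ has a finite endpoint or that $m$ has infinite mass. Then every integrable embedding $\tau\leq H$ of $\nu$ is minimal.
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:lower}, $\nu$ is admissible. Then (\ref{eqn:occ}), Lemma~\ref{lem:local} and (\ref{eqn:EG}) give
\begin{equation}
\label{eqn:excess}
\E[\tau]=E_Y(y;\nu)+c_\tau\,m((\ell,r)).
\end{equation}
If $m$ has infinite mass, this forces $c_\tau=0$. If $a$ is a finite endpoint of $I$, then $Y-a$ has constant sign, so $\E[L^a_\tau]=0$ by (\ref{eqn:tanaka}), and again $c_\tau=0$. Now apply Theorem~\ref{thm:martingale}.
\end{proof}

For Brownian motion started at zero we have $H=\infty$, $m(\R)=\infty$ and $q(z)=z^2$. So $E_Y(0;\nu)$ is finite exactly when $\nu$ is centred with finite variance. Theorem~\ref{thm:brownian} follows from Theorem~\ref{thm:martingale} and Corollary~\ref{cor:intmin}.

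In Example~\ref{ex:trip} neither hypothesis of the corollary holds, since $I=\R$ and $m(\R)=\int(1+a^2)^{-2}da=\pi/2$. Between the first visit to $1$ and the return to $0$, the process $(1-Y)^+$ is bounded and moves from $0$ to $1$. Tanaka's formula therefore gives $\E[L^1_\tau]=2$. As $G_{\delta_0}\equiv0$, Lemma~\ref{lem:local} shows that $\E[L^a_\tau]=2$ for every $a$, and (\ref{eqn:occ}) gives $\E[\tau]=\pi$.

\section{Returning to general diffusions}

Let $\ell^X$ and $r^X$ be the endpoints of $I^X$, and let $m^X(A)=m(s(A))$ be the speed measure of $X$. Recall that $\nu=\mu\circ s^{-1}$. If $\nu$ is admissible, so that in particular $\overline{\nu}=\int s\,d\mu$ is finite, Hobson's quantity is
\begin{equation}
\label{eqn:EX}
\begin{split}
E_X(x;\mu)={}&2\int\left\{\int_x^z(s(z)-s(v))\,m^X(dv)\right\}\mu(dz)\\
&+2(s(x)-\overline{\nu})^+\,m^X([x,r^X))+2(\overline{\nu}-s(x))^+\,m^X((\ell^X,x)).
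\end{split}
\end{equation}
Here $\int_x^z$ stands for $\int_{[x,z)}$ when $z\geq x$ and for $-\int_{(z,x)}$ when $z<x$. If $\nu$ is not admissible, then $E_X(x;\mu)=\infty$; compare Remark~\ref{rem:conventions}.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Substituting $a=s(v)$ in the definition of $q$ and using (\ref{eqn:EG}) shows that $E_X(x;\mu)=E_Y(s(x);\nu)$. Since $s$ is continuous and strictly increasing, the embeddings of $\mu$ in $X$ and those of $\nu$ in $Y$ are the same stopping times. The two problems therefore have the same integrable solutions and the same minimal solutions, and Theorem~\ref{thm:martingale} applies.
\end{proof}

\end{document}
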